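\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\MR}{\mathcal R}
\newcommand{\MO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Veronese subrings of Koszul algebras and Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bound of Eisenbud, Reeves and Totaro for the degree of a Gr\"obner basis of a Veronese subring cannot be improved for Koszul algebras. In characteristic zero we construct, for each odd $r\geq 3$, a Koszul algebra of regularity $r$ whose $d$th Veronese subring has a quadratic Gr\"obner basis in some system of coordinates if and only if $d>r/2$. Furthermore, for a general Artinian complete intersection of $n$ quadrics we prove that the least such $d$ grows linearly with $n$.
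\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is an infinite field. Let $R=S/I$ be a standard graded $K$-algebra, presented as a quotient of a polynomial ring $S$ by an ideal without linear forms. One says that $R$ is \emph{Koszul} if $K$ has a linear free resolution over $R$, and that $R$ is \emph{G-quadratic} if $I$ has a Gr\"obner basis of quadrics for some choice of coordinates and some monomial order. Every G-quadratic algebra is Koszul, but three general quadrics in three variables show that the converse fails. We refer to \cite{CDR} for a survey. To measure the distance from being G-quadratic, we write $\delta(R)$ for the least integer $e\geq 2$ such that, for some coordinates and some monomial order, $I$ has a Gr\"obner basis whose elements have degree at most $e$.

Both properties can be achieved by passing to a Veronese subring $R^{(d)}=\bigoplus_{j\geq0}R_{jd}$. Backelin \cite{B} proved that $R^{(d)}$ is Koszul as soon as $d\geq\rate(R)$. Here the rate measures the growth of the degrees in the resolution of $K$, and it equals $1$ precisely for Koszul algebras. Eisenbud, Reeves and Totaro \cite{ERT} proved that
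\begin{equation}\label{ert}
\delta(R^{(d)})\leq \max\{2,\lceil \reg(I)/d\rceil\},
\end{equation}
where $\reg(I)$ is the Castelnuovo--Mumford regularity. In particular, $R^{(d)}$ is G-quadratic for $d\geq\reg(I)/2$.

The two theorems are furthest apart when $R$ is already Koszul. Then all its Veronese subrings are Koszul, while $\reg(I)$ may be arbitrarily large. This leads to the problem studied in this paper. Is there a number $d$, for instance $d=2$, such that $R^{(d)}$ is G-quadratic for every Koszul algebra $R$? If not, how large must $d$ be? The case $d=1$ is excluded in \cite{ERT} by counting quadrics of low rank, and \cite[Example 3]{ERT} shows that one cannot simply replace $\reg(I)$ in (\ref{ert}) by the degree of a Gr\"obner basis of $I$. To our knowledge the question for Koszul algebras has been open for every $d\geq 2$. Counting quadrics of low rank is less promising there, since the Veronese relations provide many of them.

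In Section~\ref{one} we prove that no such $d$ exists, over any infinite field, and that in characteristic zero the Koszul property does not improve (\ref{ert}) at all. For each $r\geq2$ we write down an Artinian Koszul algebra $R$ with $\reg(I)=r+1$. Theorem~\ref{powers} says that, in characteristic zero, no nonzero form in $R$ has a vanishing power of degree less than $r$. It follows that equality holds in (\ref{ert}) for every $d$ which does not divide $r$ (Corollary~\ref{sharp}). For odd $r$ the ring $R^{(d)}$ is G-quadratic if and only if $d\geq \reg(I)/2$ (Corollary~\ref{quadratic}). This happens although $R$ is the quotient of an algebra with quadratic monomial relations by a regular sequence of linear forms.

The equation $f^p=0$ is a large system of nonlinear conditions on the coefficients of $f$. For a prime $p$ we reduce it modulo $p$, where it becomes a question of linear algebra. Letting $R$ degenerate to a monomial algebra then leaves a problem about partitions of a directed graph into stars. Different primes are combined after returning to characteristic zero. Characteristic $2$ was used by Papadakis and Petrotou \cite{PP} to show that squares do not vanish in generic Artinian reductions of simplicial spheres, and Karu and Xiao \cite{KX} transferred their result to characteristic zero. These theorems hold over fields of rational functions and in general fail over the algebraic closure. Since we allow all changes of coordinates, also after extending the field, we prove instead that $p$th powers of monomials are linearly independent.

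In Section~\ref{two} we show that the phenomenon also occurs for the most familiar Koszul algebras. If $\chara K$ is $0$ or $2$ and $R$ is defined by $n$ general quadrics in $n$ variables, then $R^{(d)}$ is not G-quadratic for $d\leq cn$, where $c>0$ is an absolute constant (Theorem~\ref{ci}). We do not determine the best constant. All our examples are Artinian, and we do not know what happens if one considers only domains.

\section{Powers of forms and Gr\"obner bases}\label{one}

Let $r\geq 2$ and $[r]=\{1,\ldots,r\}$. We take variables $x_{ij}$ with $i,j\in[r]$ and $i\neq j$, and put $\ell_i=\sum_{k\neq i}x_{ki}$. For $\eps\in K$ we denote by $R(r,\eps)$ the quotient of the polynomial ring $K[x_{ij}: i\neq j]$ by the ideal generated by the quadrics
\begin{equation}\label{relations}
x_{ij}x_{ik}\quad (j\neq k)\qquad\text{and}\qquad x_{ij}^2-\eps\, x_{ij}\ell_i .
\end{equation}
The algebraic closure of $K$ is denoted by $\overline K$.

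\begin{Theorem}\label{powers}
For all but finitely many $\eps\in K$, the algebra $R=R(r,\eps)$ has the following properties.
\begin{enumerate}
\item[(a)] $R$ is Koszul and has Hilbert series $(1+(r-1)z)^r$.
\item[(b)] Let $d,e\geq1$ with $de<r$. If $\chara K=p>0$, assume that $e$ is a power of $p$. Then $f^e\neq 0$ for every nonzero form $f$ of degree $d$ in $R\otimes_K\overline K$.
\end{enumerate}
\end{Theorem}

The proof rests on two lemmas, the first of which will be used again in Section~\ref{two}. Let $\MR$ be a standard graded algebra over $\ZZ[t]$, where $t$ has degree $0$. For a field $L$ and $\eps\in L$, we write $\MR(L,\eps)$ for the $L$-algebra obtained from $\MR$ by the base change $\ZZ[t]\to L$, $t\mapsto\eps$.

\begin{Lemma}\label{specialization}
Let $p$ be a prime and $d\geq 1$. Assume the following.
\begin{enumerate}
\item[(i)] $\MR(L,0)$ is Artinian for every field $L$, and all Artinian algebras of the form $\MR(L,\eps)$ have the same Hilbert function.
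\item[(ii)] There are $u_1,\ldots,u_N\in\MR_d$, $w_1,\ldots,w_N\in\MR_{pd}$ and $s\geq0$ with $u_j^p=t^sw_j$ for all $j$, such that in $\MR(\FF_p,0)$ the $u_j$ form a basis of the component of degree $d$ and the $w_j$ are linearly independent.
\end{enumerate}
Let $\chara K$ be $0$ or $p$. Then for all but finitely many $\eps\in K$, the algebra $\MR(\overline K,\eps)$ is Artinian and contains no nonzero form $f$ of degree $d$ with $f^p=0$.
\end{Lemma}

\begin{proof}
Let $U\subset\Spec\ZZ[t]$ be the set of points over which the fiber of $\MR$ is Artinian. Its complement is the image of $\Proj\MR$, so $U$ is open. Since $U$ is reduced, condition (i) implies that each $\MR_j$ is locally free on $U$. The equation $f^p=0$ defines a closed subscheme of the projective bundle of lines in $\MR_d$ over $U$. Its image $Z$ is closed in $U$. A point of $U$ belongs to $Z$ if and only if the geometric fiber of $\MR$ at this point contains a nonzero form $f$ of degree $d$ with $f^p=0$.

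We claim that the open set $U\setminus Z$ contains the prime ideal $(p)$. Let $\MO=\FF_p[t]_{(t)}$. By (i), both points of $\Spec\MO$ map to $U$, and hence $\MR_d\otimes\MO$ and $\MR_{pd}\otimes\MO$ are free $\MO$-modules. By (ii) and Nakayama's lemma, the $u_j$ form a basis of the first module and the $w_j$ are part of a basis of the second. Let $L$ be the algebraic closure of $\FF_p(t)$. Any nonzero form of degree $d$ in $\MR(L,t)$ can be written as $f=\sum_j c_ju_j$ with $c_j\in L$ not all zero, and then
\[
f^p=t^s\sum_j c_j^p\,w_j\neq0 .
\]
This proves the claim.

Being open, $U\setminus Z$ also contains the prime ideal $(0)$. Its complement therefore meets each of $\Spec\FF_p[t]$ and $\Spec\QQ[t]$ in finitely many closed points. Only finitely many $\eps\in K$ lie over these points.
\end{proof}

By a \emph{partial map} we mean a map $\sigma\colon D\to[r]$ without fixed points, where $D\subset[r]$. We call $|D|$ its size and put $x_\sigma=\prod_{i\in D}x_{i\sigma(i)}$. Fix a prime $p$. A \emph{star} of a partial map $\tau$ consists of an element $i$ of its domain, called the center, and a set of $p-1$ further elements of its domain, called the leaves, which $\tau$ sends to $i$. A \emph{star decomposition} of $\tau$ is a collection of stars whose underlying sets partition the domain of $\tau$.

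\begin{Lemma}\label{stars}
Let $\sigma\colon D\to[r]$ be a partial map of size $d$, and suppose that $pd<r$. Then $\sigma$ extends to a partial map $\tau$ which has exactly one star decomposition, and the set of centers of this decomposition is $D$.
\end{Lemma}

\begin{proof}
Write $D=\{i_1,\ldots,i_d\}$. We choose subsets $C_d,C_{d-1},\ldots,C_1$ of $[r]$ with $p-1$ elements each, in this order, such that $C_s$ is disjoint from
\[
D\cup C_{s+1}\cup\cdots\cup C_d\cup\{\sigma(i_1),\ldots,\sigma(i_s)\}.
\]
This is possible because
\[
d+(p-1)(d-s)+s+(p-1)\leq pd+1\leq r\qquad\text{for } 1\leq s\leq d.
\]
Extend $\sigma$ by setting $\tau(k)=i_s$ for $k\in C_s$. Let $\Sigma_s$ be the star with center $i_s$ and set of leaves $C_s$. Then $\Sigma_1,\ldots,\Sigma_d$ is a star decomposition of $\tau$.

Consider any star decomposition of $\tau$. We show by descending induction on $s$ that it contains $\Sigma_s$. If it contains $\Sigma_{s+1},\ldots,\Sigma_d$, then its remaining stars partition the set
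\[
T_s=\{i_1,\ldots,i_s\}\cup C_1\cup\cdots\cup C_s .
\]
Let $k\in C_s$. We have $\tau(T_s)\subset D\cup\{\sigma(i_1),\ldots,\sigma(i_s)\}$, and so $k\notin\tau(T_s)$. Hence $k$ is not the center of one of the remaining stars. It is therefore a leaf of a star with center $\tau(k)=i_s$. This holds for all $p-1$ elements of $C_s$, so that star is $\Sigma_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Let $\MR$ be the $\ZZ[t]$-algebra defined by the relations (\ref{relations}) with $t$ in place of $\eps$. Thus $R(r,\eps)=\MR(K,\eps)$.

(a) For a field $L$ we adjoin new variables $x_{11},\ldots,x_{rr}$ and set
\[
A=L[x_{ij}: i,j\in[r]]/(x_{ij}x_{ik}: j\neq k).
\]
This is the tensor product of $r$ copies of the coordinate ring of the $r$ coordinate points in $\mathbb P^{r-1}$. Hence $A$ is Cohen--Macaulay of dimension $r$, with Hilbert series $(1+(r-1)z)^r/(1-z)^r$. It is Koszul, since its relations are quadratic monomials \cite{F}. For $\eps\in L$ let
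\[
\theta_i=x_{i1}+\cdots+x_{ir}-\eps\,\ell_i\qquad (i\in[r]).
\]
The variable $x_{ii}$ occurs only in $\theta_i$. Eliminating it turns the relation $x_{ii}x_{ij}=0$ into $x_{ij}^2=\eps\, x_{ij}\ell_i$. Therefore
\[
\MR(L,\eps)=A/(\theta_1,\ldots,\theta_r).
\]
If this algebra is Artinian, then $\theta_1,\ldots,\theta_r$ is a regular sequence on $A$. In that case $\MR(L,\eps)$ has Hilbert series $(1+(r-1)z)^r$, and it is Koszul because the Koszul property passes to quotients by regular linear forms \cite{BF}.

The algebra $\MR(L,0)$ is Artinian, with a basis consisting of the monomials $x_\sigma$, where $\sigma$ runs through all partial maps. Thus $\MR$ satisfies condition (i) of Lemma~\ref{specialization}. Since being Artinian is an open condition on $\eps$, assertion (a) follows.

(b) Let $p$ be a prime and $d\geq 1$ with $pd<r$. We verify condition (ii) of Lemma~\ref{specialization}. In $\MR$ the relation $x_{ij}^2=t\,x_{ij}\ell_i$ gives $x_{ij}^p=t^{p-1}x_{ij}\ell_i^{p-1}$. So for a partial map $\sigma\colon D\to[r]$ of size $d$ we have
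\[
x_\sigma^p=t^{(p-1)d}w_\sigma,\qquad\text{where}\quad w_\sigma=x_\sigma\prod_{i\in D}\ell_i^{p-1}.
\]
In $\MR(\FF_p,0)$ any two variables with the same first index have product zero. It follows that
\[
\ell_i^{p-1}=(p-1)!\sum_{\substack{C\subset[r]\setminus\{i\}\\ |C|=p-1}}\ \prod_{k\in C}x_{ki}
\qquad\text{and}\qquad
w_\sigma=\big((p-1)!\big)^d\sum_\tau x_\tau ,
\]
where $\tau$ runs through the extensions of $\sigma$ which have a star decomposition with set of centers $D$. Each such $\tau$ appears once, and $(p-1)!\neq0$ in $\FF_p$.

Let $\tau$ be the extension of $\sigma$ given by Lemma~\ref{stars}. Then $x_\tau$ occurs in $w_\sigma$. If it occurs in $w_{\sigma'}$, then the uniqueness of the star decomposition shows that $\sigma'$ has domain $D$, and so $\sigma'=\tau|_D=\sigma$. Hence the elements $w_\sigma$ are linearly independent in $\MR(\FF_p,0)$, as required.

We now apply Lemma~\ref{specialization} to the finitely many pairs $(p,d)$ with $pd<r$, taking only $p=\chara K$ if the characteristic is positive. Outside a finite set of values of $\eps$, we obtain for all these pairs that $f^p\neq0$ whenever $f$ is a nonzero form of degree $d$ in $R\otimes_K\overline K$.

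Finally we prove (b) by induction on $e$, the case $e=1$ being trivial. Let $p$ be a prime factor of $e$. Since $pd\leq de<r$, the form $f^p$ is nonzero. It has degree $pd$, so the induction hypothesis yields $f^e=(f^p)^{e/p}\neq0$.
\end{proof}

The connection with Gr\"obner bases is given by the next observation. For $e=2$, part (a) is the Artinian case of the obstruction used in \cite{ERT}.

\begin{Lemma}\label{obstruction}
Let $B$ be an Artinian standard graded $K$-algebra with $B_1\neq0$, and let $e\geq2$.
\begin{enumerate}
\item[(a)] If $\delta(B)\leq e$, then $f^e=0$ for some nonzero $f\in B_1$.
\item[(b)] If $B_e=0$, then $\delta(B)\leq e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Choose coordinates and a monomial order for which the defining ideal of $B$ has a Gr\"obner basis of forms of degree at most $e$. Let $y$ be the smallest variable. As $B$ is Artinian, the initial ideal contains a power of $y$. Hence some element $g$ of the Gr\"obner basis has leading monomial $y^k$ with $k\leq e$. But $y^k$ is the smallest monomial of degree $k$, so $g$ is a scalar multiple of $y^k$. The residue class of $y$ is the required element.

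(b) Any initial ideal of the defining ideal contains all monomials of degree $e$, and is therefore generated in degrees at most $e$.
\end{proof}

In the following two corollaries $R=S/I$ denotes an algebra $R(r,\eps)$ with the properties listed in Theorem~\ref{powers}. Its last nonzero component is $R_r$, so that $\reg(I)=r+1$.

\begin{Corollary}\label{sharp}
Let $1\leq d\leq r$.
\begin{enumerate}
\item[(a)] If $\chara K=0$, then
\[
\lceil r/d\rceil\leq\delta(R^{(d)})\leq\lceil (r+1)/d\rceil .
\]
In particular, equality holds in {\em(\ref{ert})} whenever $d$ does not divide $r$. If $r$ is prime, it holds for all $d\geq2$.
\item[(b)] If $\chara K=p>0$, then $\delta(R^{(d)})>r/(pd)$.
\end{enumerate}
The same statements hold with $R$ replaced by $R\otimes_K\overline K$.
\end{Corollary}

\begin{proof}
The linear forms of $R^{(d)}$ are the forms of degree $d$ in $R$.

(a) The upper bound follows from Lemma~\ref{obstruction}(b). For the lower bound put $e=\lceil r/d\rceil-1$. We may assume that $e\geq2$. Since $de<r$, Theorem~\ref{powers}(b) and Lemma~\ref{obstruction}(a) give $\delta(R^{(d)})>e$. The two bounds agree if $d$ does not divide $r$. For $d\geq r$ both sides of (\ref{ert}) are equal to $2$.

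(b) We may assume that $pd<r$. Let $e$ be the largest power of $p$ with $de<r$. As before we get $\delta(R^{(d)})>e$, and $e\geq r/(pd)$ by the choice of $e$.
\end{proof}

\begin{Corollary}\label{quadratic}
Let $\chara K$ be $0$ or $2$, and let $r$ be odd. Then $R^{(d)}$ is G-quadratic if and only if $d\geq\reg(I)/2$.
\end{Corollary}

\begin{proof}
If $2d\geq r+1$, then $R_{2d}=0$, and so $R^{(d)}$ is G-quadratic. Otherwise $2d<r$, because $r$ is odd. Then no nonzero element of $R_d$ has square zero, and Lemma~\ref{obstruction}(a) applies.
\end{proof}

Letting $r$ grow in Corollary~\ref{sharp}, we see that over every infinite field, and for any given $d$ and $e$, there is a Koszul algebra $R$ with $\delta(R^{(k)})>e$ for all $k\leq d$. Thus there is no bound in terms of $\rate(R)$ for the least $d$ such that $R^{(d)}$ is G-quadratic.

\begin{Example}
Let $\chara K=0$ and $r=5$. Then $R$ is defined by $50$ quadrics in $20$ variables. Its second Veronese subring is a Koszul algebra with Hilbert series $1+160z+1280z^2$, and $\delta(R^{(2)})=3$. This cannot be detected from the Hilbert series of $R$, which is also that of the monomial algebra $R(5,0)$.
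\end{Example}

\section{Complete intersections of quadrics}\label{two}

Let $q_1,\ldots,q_n$ be a regular sequence of quadrics in $S=K[x_1,\ldots,x_n]$. The algebra $R=S/(q_1,\ldots,q_n)$ is Koszul by Tate \cite{T}, and its Hilbert series is $(1+z)^n$. Hence $R^{(d)}$ is G-quadratic for $d>n/2$. For general quadrics this bound has the correct order of magnitude.

\begin{Theorem}\label{ci}
There is an absolute constant $c>0$ with the following property. Let $\chara K$ be $0$ or $2$, let $q_1,\ldots,q_n\in S$ be general quadrics, and let $1\leq d\leq cn$. Then no nonzero form of degree $d$ in $R\otimes_K\overline K$ has square zero. Consequently $R^{(d)}$ is not G-quadratic, and $\delta(R^{(d)})>cn/d$.
\end{Theorem}

The role of Lemma~\ref{stars} is now played by a statement about graphs, in which we allow loops and parallel edges. Let $G$ be a graph on the vertex set $[n]$ whose edges are colored with the colors $1,\ldots,n$. For a set $F$ of colors, let $V(F)$ be the set of endpoints of the edges with color in $F$. We call an edge \emph{isolated for $F$} if its color belongs to $F$, it is not a loop, and it meets no other edge of the subgraph of $G$ induced on $V(F)$.

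\begin{Lemma}\label{graph}
There is a constant $c>0$ such that for every $n$ there exists a colored graph $G$ as above in which each nonempty set of at most $cn$ colors has an isolated edge.
\end{Lemma}

\begin{proof}
We take seven edges of each color and place their $14n$ ends independently and uniformly at random in $[n]$. For a set $H$ of colors put $\Delta(H)=14|H|-|V(H)|$. Let $C=3\cdot2^{14}\cdot14^{3/2}$ and $\gamma=(2C)^{-2}$. We first show that with positive probability
\begin{equation}\label{expansion}
\Delta(H)\leq \tfrac32|H|\qquad\text{for all $H$ with } |H|\leq\gamma n .
\end{equation}
This is the usual estimate for the expansion of random graphs; compare \cite{HLW}. Let $|H|=s$ with $1\leq s\leq\gamma n$, and place the $14s$ ends belonging to $H$ one at a time. Then $\Delta(H)$ counts the steps at which an occupied vertex is chosen. At each step this has conditional probability at most $14s/n$. There are at most $(3n/s)^s$ choices of $H$. So the probability that (\ref{expansion}) fails for some $H$ of size $s$ is at most
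\[
(3n/s)^s\,2^{14s}\,(14s/n)^{3s/2}=\big(C\sqrt{s/n}\,\big)^s\leq2^{-s}.
\]
The sum over these finitely many $s$ is less than $1$.

Fix a graph satisfying (\ref{expansion}) and put $c=\gamma/5$. Let $F$ be a set of $s$ colors with $1\leq s\leq cn$. We call an edge \emph{extra} if its color is not in $F$ but its endpoints lie in $V(F)$. Take any $m$ extra edges with $m\leq3s+1$, and let $F'$ be the set of their colors. At least $2m$ of the ends belonging to $F'$ lie in $V(F)$. Moreover $|F\cup F'|\leq s+m\leq5s\leq\gamma n$. Therefore
\[
\Delta(F)+2m\leq\Delta(F\cup F')\leq\tfrac32(s+m),
\]
that is,
\begin{equation}\label{extra}
4\Delta(F)+2m\leq6s .
\end{equation}
This excludes $m=3s+1$. So there are at most $3s$ extra edges, and (\ref{extra}) holds when $m$ is their total number.

Consider the $14s$ ends of the edges with color in $F$. At most $2\Delta(F)$ of them share their vertex with another one of these ends. Of the remaining ones, at most $2m$ lie on an extra edge. By (\ref{extra}) we have excluded at most $6s$ ends. Hence one of the $7s$ edges with color in $F$ has no excluded end, and this edge is isolated for $F$.
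\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci}]
Let $c$ and $G$ be as in Lemma~\ref{graph}. Let $g_i$ be the sum of the monomials $x_ux_v$ over the edges $uv$ of color $i$, and set
\[
\MR=\ZZ[t][x_1,\ldots,x_n]/(x_1^2-tg_1,\ldots,x_n^2-tg_n).
\]
The algebras $\MR(L,0)$ are Artinian, and each Artinian $\MR(L,\eps)$ is a complete intersection with Hilbert series $(1+z)^n$. So condition (i) of Lemma~\ref{specialization} holds.

We check condition (ii) for $p=2$ and $d\leq cn$. For $F\subset[n]$ write $x_F=\prod_{i\in F}x_i$. These monomials form a basis of $\MR(\FF_2,0)$. If $|F|=d$, then $x_F^2=t^dw_F$ with $w_F=\prod_{i\in F}g_i$. For $T\subset[n]$, the coefficient of $x_T$ in the image of $w_F$ in $\MR(\FF_2,0)$ counts, modulo $2$, the perfect matchings of the subgraph induced on $T$ which use each color of $F$ once and no other color.

Put $F_d=F$. For $s=d,d-1,\ldots,1$ choose an edge $a_s$ which is isolated for $F_s$, and obtain $F_{s-1}$ from $F_s$ by removing the color of $a_s$. Let $T_s$ be the set of endpoints of $a_1,\ldots,a_s$. Since $T_s\subset V(F_s)$, the edge $a_s$ meets no other edge of the subgraph induced on $T_s$. It follows that $a_1,\ldots,a_d$ is a matching and, by descending induction on $s$, that it is the only perfect matching of the subgraph induced on $T_d$. Hence $x_{T_d}$ occurs in $w_F$ and in no $w_{F'}$ with $F'\neq F$. Thus the elements $w_F$ with $|F|=d$ are linearly independent in $\MR(\FF_2,0)$.

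Lemma~\ref{specialization} now provides one regular sequence of $n$ quadrics in $S$ whose quotient has, over $\overline K$, no nonzero form of degree at most $cn$ with square zero. Among all regular sequences of $n$ quadrics this is an open condition, by the argument in the first paragraph of the proof of that lemma. Hence it holds for general $q_1,\ldots,q_n$.

For the last assertion, let $k\geq0$ be maximal with $2^kd\leq cn$. By repeated squaring, $f^{2^{k+1}}\neq0$ for every nonzero $f\in R_d$. Lemma~\ref{obstruction}(a) gives $\delta(R^{(d)})>2^{k+1}$, and $2^{k+1}$ is at least $2$ and larger than $cn/d$.
\end{proof}

\begin{Remark}
The constant $c$ obtained above is very small. On the other hand, let $K$ be algebraically closed and $n/3<d\leq n$. The condition $f^2=0$ amounts to $\binom n{2d}$ homogeneous equations in $\binom nd$ unknowns. Since $\binom n{2d}<\binom nd$, it has a nonzero solution. Thus Lemma~\ref{obstruction} gives no obstruction in this range.
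\end{Remark}

We do not know whether, over the complex numbers, the $d$th Veronese subring of a general Artinian complete intersection of $n$ quadrics is G-quadratic exactly when $d>n/3$. It would also be interesting to decide whether (\ref{ert}) remains sharp for Koszul coordinate rings of smooth projective varieties.

\begin{thebibliography}{99}

\bibitem{B} J. Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, in: Algebra, algebraic topology and their interactions (Stockholm, 1983), Lecture Notes in Math. 1183, Springer, 1986, 79--100.

\bibitem{BF} J. Backelin, R. Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. \textbf{30} (1985), 85--97.

\bibitem{CDR} A. Conca, E. De Negri, M. E. Rossi, \emph{Koszul algebras and regularity}, in: Commutative Algebra, Springer, 2013, 285--315.

\bibitem{ERT} D. Eisenbud, A. Reeves, B. Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. \textbf{109} (1994), 168--187.

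\bibitem{F} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. \textbf{37} (1975), 29--39.

\bibitem{HLW} S. Hoory, N. Linial, A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

\bibitem{KX} K. Karu, E. Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023), 1313--1330.

\bibitem{PP} S. A. Papadakis, V. Petrotou, \emph{The characteristic $2$ anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{T} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
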